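\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Nondeterministic Automaticity of Primes]{The Primes Have Maximal Nondeterministic Automaticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every set of positive integers can be recognized up to $x$ by a nondeterministic automaton with $\OO(\sqrt x)$ states. We prove that for the primes this order is exact, in every base. For the primes with $n$ digits we obtain an asymptotic formula for the least number of states. The main step goes past the large sieve by counting the sets for which that sieve is nearly sharp.
\end{abstract}
\maketitle

\section{Introduction and Results}

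Fix a base $q\geq 2$, on which all implied constants may depend. A nondeterministic automaton is a finite directed graph whose edges are labelled with digits $0,\ldots,q-1$. Its vertices are called states, and some of them are marked as initial and some as accepting. A word is accepted if it labels a path from an initial state to an accepting one. Reversing the edges shows that the direction of reading does not affect the number of states, so we read integers from the leading digit on. See \cite{AS} for an introduction to the subject.

Minsky and Papert \cite{MP} and Hartmanis and Shank \cite{HS} proved that no finite automaton recognizes the primes. To make this quantitative, one asks for the least number of states of an automaton which accepts an integer in $[1,x]$ precisely when it belongs to a given set. This number is the deterministic or the nondeterministic automaticity of the set, according to the kind of automaton allowed. Shallit \cite{Sh} showed that the deterministic automaticity of the primes is $\gg x^{1/43}$. Dubbe \cite{Du} raised this to $x\exp(-c(\log\log x)^2\log\log\log x)$, which is within a factor $x^{o(1)}$ of the largest possible value. For nondeterministic automata these results give only $\gg\log x$, by the subset construction. The bounds of Fijalkow \cite{Fi} and Schlage-Puchta \cite{SP} concern a different model, in which one infinite automaton must be correct on all inputs.

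Shallit and Breitbart \cite{SB} showed that the nondeterministic automaticity of every set is $\OO(\sqrt x)$, and that a random set attains this order. We prove that the primes attain it as well.

\begin{Theo}\label{Thm:order}
The nondeterministic automaticity of the set of primes is $\asymp\sqrt x$.
\end{Theo}

For words of a fixed length we also find the constant.

\begin{Theo}\label{Thm:asymp}
Let $s(n)$ be the least number of states of a nondeterministic automaton which accepts the expansions of the $n$-digit primes and no other word. Then, as $n\to\infty$,
\[
s(n)\sim\sum_{j=1}^{n-1}\min\left\{(q-1)q^{j-1},\ \varphi(q)q^{n-j-1}\right\}.
\]
In base $2$ we thus have $s(n)\sim\frac32\cdot2^{n/2}$ for even $n$ and $s(n)\sim\sqrt2\cdot 2^{n/2}$ for odd $n$.
\end{Theo}

The sum is essentially the size of the automaton which stores the first half of the digits and guesses the second half. It uses only one property of the primes, namely that their last digit is coprime to $q$. Theorem~\ref{Thm:asymp} says that no further property saves a positive proportion of the states. The exact order of the deterministic automaticity is a separate question, which we do not decide.

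Both theorems rest on a statement about concatenations. Let $N$ be a large integer and let $Q$ be a power of $q$ with $N/\log N\leq Q\leq N$. A \emph{prime rectangle} is a product $A\times B$ of non-empty sets of integers $A\subseteq[0,N)$ and $B\subseteq[0,Q)$ such that $aQ+b$ is a prime greater than $N$ for all $a\in A$ and $b\in B$. The half-words leading to a given state and the half-words accepted from it form such a rectangle, with $N\asymp\sqrt x$. Together these rectangles have to cover $\asymp N^2/\log N$ primes.

The large sieve gives $|A||B|\ll N$, as it does for sumsets in the primes \cite{PSS}, and so it yields $\gg\sqrt x/\log x$ states. The critical case is that $A$ and $B$ have about $\sqrt N$ elements and occupy about half of the classes modulo each prime. For such sets the large sieve is sharp, as the squares show. The same missing logarithm separates the large sieve from Ostmann's inverse Goldbach conjecture; see \cite{El,GH,CMPY}. We remove it at the cost of a small exceptional set.

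\begin{Theo}\label{Thm:rect}
If $N$ is sufficiently large, there is a set $\mathcal E\subseteq\Z^2$ with $|\mathcal E|\leq N^{7/4}$ such that every prime rectangle with $|A|,|B|\geq2$ satisfies
\[
|(A\times B)\setminus\mathcal E|\leq N(\log N)^{-3/2}.
\]
\end{Theo}

Green and Harper \cite{GH} conjectured that the critical sets come from quadratic polynomials. We do not determine their structure, but count them. Each critical set gives a matrix of size at most $N$ with a large eigenvalue. Applying Bessel's inequality to high powers of these matrices shows that there are at most about $N$ essentially different critical sets (Lemma~\ref{Lem:key}). A comparison with their translates leaves room for only about $\sqrt N$ essentially different critical rectangles, and these produce $\mathcal E$.

The reduction to the critical case follows Elsholtz \cite{El}. The use of Gallagher's larger sieve \cite{Ga} to prove equidistribution follows \cite{GH}, and a two-set form like our Lemma~\ref{Lem:larger} appears in OpenAI's preprint \cite{OA} on Ostmann's conjecture. That preprint also multiplies a positive sieve weight by a weight built from small primes, as we do. It treats a single sumset containing all large primes, and we use none of its results. The counting argument by matrix powers appears to be new.

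\section{Some sieve estimates}

In this section and the next, $N$ is sufficiently large, $L=\log N$ and $\ell=\log L$. The letter $p$ denotes a prime not dividing $q$, and $\PP(Z)$ is the set of such primes in $(Z,2Z]$. We write $e(\theta)=e^{2\pi i\theta}$.

For periodic functions on $\Z$ let $\E f$ be the mean value, $\langle f,g\rangle=\E f\bar g$ and $\|f\|^2=\langle f,f\rangle$. The frequencies of $f$ are the $\theta\in\mathbb Q/\Z$ which occur in its expansion $f(m)=\sum_\theta\hat f(\theta)e(\theta m)$. We often use that functions with pairwise coprime periods are independent with respect to $\E$. Distinct fractions with denominators at most $Z$ are $Z^{-2}$-separated modulo $1$.

Parts (i) and (ii) of the first lemma are the large sieve \cite{MV}, and part (iii) is Brun's sieve \cite[Theorem 2.2]{HR}.

\begin{Lem}\label{Lem:LS}
Let $I$ be an interval of $H$ integers.
\begin{enumerate}
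\item[(i)] If $\Theta\subseteq\mathbb R/\Z$ is $\Delta^{-1}$-separated, the matrix $(e(\theta m))_{m\in I,\theta\in\Theta}$ has operator norm at most $(H+\Delta)^{1/2}$. In particular, $\sum_{m\in I}|f(m)|^2\leq(H+\Delta)\|f\|^2$ if the frequencies of $f$ lie in $\Theta$.
\item[(ii)] If $V\subseteq I$ avoids $\omega(p)<p$ classes modulo each $p\leq H$, then
\[
|V|\leq2H\Bigg(\sum_{\substack{d\leq\sqrt H\\(d,q)=1}}\mu^2(d)\prod_{p\mid d}\frac{\omega(p)}{p-\omega(p)}\Bigg)^{-1}.
\]
\item[(iii)] If moreover $\omega(p)\leq8$ for all $p$, then $|V|\ll H\prod_{p\leq H}(1-\omega(p)/p)$.
\end{enumerate}
\end{Lem}

For a non-empty set $V\subseteq[0,N)$ let $\kappa_p(V)$ be the proportion of pairs $(v,v')\in V^2$ with $v\equiv v'\pmod p$. By Cauchy--Schwarz, $V$ occupies at least $1/\kappa_p(V)$ classes modulo $p$. For non-empty $A,B\subseteq[0,N)$ define
\begin{align*}
f_p^A(m)&=1-\frac p{|A|}\,\#\{a\in A: p\mid aQ+m\},\\
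g_p^B(m)&=\frac p{|B|}\,\#\{b\in B:p\mid b-m\}-1 .
\end{align*}
These functions have period $p$ and mean zero, and
\[
\|f_p^A\|^2=p\kappa_p(A)-1,\qquad\|g_p^B\|^2=p\kappa_p(B)-1.
\]
For every $h$ of period $p$ and mean zero we have
\begin{equation}\label{eq:dual}
\langle h,f_p^A\rangle=-\frac1{|A|}\sum_{a\in A}h(-aQ),\qquad
\langle h,g_p^B\rangle=\frac1{|B|}\sum_{b\in B}h(b).
\end{equation}
If $A\times B$ is a prime rectangle and $p\leq N$, then $f_p^A=1$ on $B$. Hence $\langle f_p^A,g_p^B\rangle=1$.

\begin{Lem}\label{Lem:larger}
For $V\subseteq[0,N)$ and $1\leq Z\leq|V|$ we have
\begin{equation}\label{eq:Gall}
\sum_{p\leq Z}\kappa_p(V)\log p\leq L+\OO(1).
\end{equation}
For a prime rectangle with $|A|,|B|\geq Z\geq1$ we have
\begin{equation}\label{eq:stab}
\sum_{p\leq Z}\frac{\log p}p\,\|f_p^A-g_p^B\|^2\leq2L-4\log Z+\OO(1).
\end{equation}
\end{Lem}

\begin{proof}
The sum of $\log p$ over the primes $p\leq Z$ dividing $v-v'$ is at most $L$ if $v\neq v'$, and is $\OO(Z)$ if $v=v'$. Averaging over $V^2$ gives \eqref{eq:Gall}. Since $\|f_p^A-g_p^B\|^2=p\kappa_p(A)+p\kappa_p(B)-4$, the bound \eqref{eq:stab} follows from \eqref{eq:Gall} and Mertens' theorem.
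\end{proof}

Put $Y=N^{1/2}L^{-6}$, and call a prime rectangle \emph{balanced} if $|A|,|B|\geq Y$.

\begin{Lem}\label{Lem:balanced}
A prime rectangle with $|A|,|B|\geq2$ and $|A||B|>NL^{-3/2}$ is balanced, and satisfies $|A|,|B|\ll N^{1/2}L^4$.
\end{Lem}

\begin{proof}
Let $U$ be the smaller and $V$ the larger of the two sets. Modulo each $p\leq N$, the set $V$ avoids $\omega(p)$ classes, where $\omega(p)$ is the number of classes occupied by $U$.

Choose $k=\min\{|U|,8\}$ elements of $U$. They are distinct modulo every prime not dividing the product $d$ of their differences, and $|d|/\varphi(|d|)\ll\ell$. So Lemma~\ref{Lem:LS}(iii) gives $|V|\ll N(\ell/L)^k$. If $|U|\leq L^6$, it follows that $|U||V|\ll N\ell^8L^{-2}$, contrary to the assumption. Hence $|U|>L^6$.

Now let $L^6\leq2Z\leq|U|$. By \eqref{eq:Gall} the average of $1/\omega(p)$ over $\PP(Z)$ is $\OO(L/Z)$. Thus $\omega(p)/p\gg1/L$ for at least half of the primes in $\PP(Z)$. Suppose that $(2Z)^k\leq\sqrt N$. In Lemma~\ref{Lem:LS}(ii) we keep only the products of $k$ of these primes, of which there are at least $(|\PP(Z)|/2k)^k$. For some constant $C$ we obtain
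\[
|V|\leq2N\left(\frac{CkL\log Z}Z\right)^k.
\]
The choice $2Z=L^6$, $k=\lfloor L/(12\ell)\rfloor$ gives $|V|\leq N^{2/3+o(1)}$, and therefore $|U|>N^{1/4}$. We may then take $2Z=N^{1/4}$ and $k=2$. This gives $|V|\ll N^{1/2}L^4$, and so $|U|\geq Y$.
\end{proof}

Let $A\times B$ be balanced. Then \eqref{eq:stab}, summed up to $Y$, has right side $\OO(\ell)$. We also have $\|f_p^A\|^2+\|g_p^B\|^2=\|f_p^A-g_p^B\|^2+2$. For $L^{1/3}\leq Z\leq Y/2$ it follows that
\begin{equation}\label{eq:dyadic}
\frac1{|\PP(Z)|}\sum_{p\in\PP(Z)}\left(\|f_p^A\|^2+\|g_p^B\|^2\right)\ll\ell .
\end{equation}
Call $p$ \emph{good} for the rectangle if both $A$ and $B$ occupy at least $p/\ell^2$ classes modulo $p$. By \eqref{eq:dyadic}, at least half of the primes in $\PP(Z)$ are good. In the same range of $Z$, the function
\[
F_Z^A=\frac1{|\PP(Z)|}\sum_{p\in\PP(Z)}f_p^A
\]
satisfies
\begin{equation}\label{eq:F}
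F_Z^A=1\ \text{ on }B,\qquad\|F_Z^A\|^2\ll\frac{\ell\log Z}Z .
\end{equation}

We need a crude bound for higher moments.

\begin{Lem}\label{Lem:moment}
Let $h=\sum_ph_p$ be a finite sum, where $h_p$ is real and has period $p$ and mean zero. If $|h_p|\leq\sigma$ for all $p$ and $\sum_p\|h_p\|^2\leq\sigma^2$, then $\E h^{2r}\leq(2r\sigma)^{2r}$ for every integer $r\geq1$.
\end{Lem}

\begin{proof}
Expand the power, and sort the terms by the partition of the $2r$ positions which records equal primes. There are at most $(2r)^{2r}$ partitions. By independence, a partition with a singleton contributes nothing. Any other partition contributes at most $\sigma^{2r}$, since $\sum_p\E|h_p|^s\leq\sigma^s$ for $s\geq2$.
\end{proof}

From now on we fix
\[
\eps=10^{-6},\qquad\delta=L^{-1/\eps},\qquad P=L^{2/\eps^2}.
\]
Note that $P=N^{o(1)}$, and that $\|F_P^A\|^2\leq L/P$ by \eqref{eq:F}.

\begin{Lem}\label{Lem:level}
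Let $A\times B$ be balanced and let $H\in\{N,N^2\}$. An arithmetic progression with $H$ terms and difference $1$ or $Q$ contains at most $H^{1/2+\eps}$ integers $m$ with $|F_P^A(m)|\geq\delta$.
\end{Lem}

\begin{proof}
We first bound $f_p^A$ for $p\in\PP(P)$. For $0\leq c<p$ the set $V=\{v:c+pv\in A\}$ lies in an interval of $\lceil N/P\rceil$ integers. Put $2Z=(N/P)^{1/2}\leq Y$. Modulo each good prime $p'\in\PP(Z)$ the set $A$ avoids at least $p'/\ell^2$ classes, and hence so does $V$. Lemma~\ref{Lem:LS}(ii) gives $|V|\ll(N/P)^{1/2}L\ell^2$. Since $|A|\geq Y$, we get $|f_p^A|\ll P^{1/2}L^7\ell^2$. Hence Lemma~\ref{Lem:moment} applies to $F_P^A$ with $\sigma=L^8P^{-1/2}$. It applies equally to $m\mapsto F_P^A(m_0+Qm)$, because $p\nmid Q$.

Let $r$ be the largest integer with $(2P)^{2r}\leq H$. Then $2r\leq L$ and $P^{2r}=H^{1+o(1)}$. The frequencies of the $r$-th power of either function have denominators at most $(2P)^r$. By Lemma~\ref{Lem:LS}(i), the number of integers in question is at most
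\[
2H\left(\frac{2r\sigma}\delta\right)^{2r}\leq2H\left(L^{9+1/\eps}P^{-1/2}\right)^{2r}
=H^{1/2+(9+1/\eps)\eps^2/2+o(1)}\leq H^{1/2+\eps}.\qedhere
\]
\end{proof}

The next lemma provides a weight of about the same quality as $F_P^A$. It is built from much smaller primes, so that many rectangles share the same weight.

\begin{Lem}\label{Lem:G}
There are an integer $M\leq N^{o(1)}$ with all prime factors below $P$, and a set $\mathcal G$ of at most $N^{o(1)}$ real functions of period $M$, with the following properties. Every $G\in\mathcal G$ satisfies $\E G^4\leq LP^{-2}$, and its frequencies have denominators $\OO(P)$. For every balanced $A\times B$, some $G\in\mathcal G$ equals $1$ on $B$.
\end{Lem}

\begin{proof}
Put $z=L^{1/3}$ and $u=6/\eps^2$, so that $u$ is a fixed integer and $z^u=P$. Let $M$ be the product of the primes $p\leq2^{u+1}z$. Then $M=e^{\OO(z)}$. Given a balanced rectangle, let $\PP_j$ be the set of good primes in $\PP(2^jz)$, and let $\Omega_p$ be the set of classes $-aQ\bmod p$ with $a\in A$. Define
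\[
G=\prod_{j=1}^u\Bigg(\frac1{|\PP_j|}\sum_{p\in\PP_j}\Big(1-\frac p{|\Omega_p|}1_{\Omega_p}\Big)\Bigg).
\]
Then $G=1$ on $B$, and the frequencies of $G$ have denominators at most $\prod_j2^{j+1}z\ll P$. Since $p/|\Omega_p|\leq\ell^2$, Lemma~\ref{Lem:moment} applies to each factor with $\sigma=\ell^3z^{-1/2}$. The factors are independent, so $\E G^4\leq(4\ell^3)^{4u}P^{-2}\leq LP^{-2}$. Finally, $G$ is determined by the sets $\PP_j$ and $\Omega_p$, for which there are $e^{\OO(z^2)}=N^{o(1)}$ choices.
\end{proof}

\section{Counting prime rectangles}

The following inequality is the main step. We shall take $L^k$ to be a small power of $N$. The inequality then says that not many more than $N$ of the functions $F_i$ can be nearly orthogonal to each other.

\begin{Lem}\label{Lem:key}
Let $G\in\mathcal G$ and let $\mathcal I$ be a finite non-empty set. For $i\in\mathcal I$ let $A_i\times B_i$ be a balanced rectangle with $G=1$ on $B_i$, and let $t_i\in[0,Q)$ be a multiple of $M$. Put $F_i(m)=F_P^{A_i}(m-t_i)$. Then for every integer $k\geq1$
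\[
|\mathcal I|\leq NL^{42k}\max_{i\in\mathcal I}\sum_{j\in\mathcal I}\big|P\langle F_i,F_j\rangle\big|^{2k}.
\]
\end{Lem}

\begin{proof}
Put $I=[0,2N)\cap\Z$ and $R=N^{1/2}L^{10}P^{-2}$, so that $2P<R\leq Y/2$. Let $\Theta(Z)$ be the set of non-zero fractions modulo $1$ with denominator in $\PP(Z)$. Then $|\Theta(R)|\leq4R^2\leq N$. We give $\C^{\Theta(R)}$ and $\C^I$ the Euclidean norm $|\cdot|$, and define
\[
\Phi:\C^{\Theta(R)}\to\C^I,\qquad(\Phi\xi)(m)=N^{-1/2}\sum_{\theta\in\Theta(R)}\xi(\theta)e(\theta m).
\]
For a function $h$ on $\Z$ let $[h]$ denote multiplication by $h$ on $\C^I$. For $\lambda,\lambda'\in\Theta(P)$ with different denominators put
\[
K_{\lambda,\lambda'}=\Phi^*\big[e((\lambda+\lambda')\,\cdot\,)\,G^2\big]\Phi ,
\]
and put $K_{\lambda,\lambda'}=0$ if the denominators agree. These matrices do not depend on $i$.

We first show that for all $\xi$
\begin{equation}\label{eq:K}
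\sum_{\lambda,\lambda'}|K_{\lambda,\lambda'}\xi|^2\leq L^{42}P^{-2}|\xi|^2.
\end{equation}
If the denominators differ, the coordinate of $K_{\lambda,\lambda'}\xi$ at $\theta$ is
\[
N^{-1/2}\sum_{m\in I}G(m)^2(\Phi\xi)(m)\,e((\lambda+\lambda'-\theta)m).
\]
By the Chinese remainder theorem, $\lambda+\lambda'-\theta$ determines $\theta$ and the set $\{\lambda,\lambda'\}$. Its denominator is at most $8RP^2=8N^{1/2}L^{10}$. By Lemma~\ref{Lem:LS}(i), the left side of \eqref{eq:K} is therefore
\[
\ll L^{20}\sum_{m\in I}\big|G(m)^2(\Phi\xi)(m)\big|^2 .
\]
Regard $G^2\Phi\xi$ as a periodic function on $\Z$. Its frequencies also have denominators $\OO(RP^2)$. Its two factors have coprime periods, so its mean square is $N^{-1}|\xi|^2\,\E G^4$. A second use of Lemma~\ref{Lem:LS}(i) bounds the last sum by $\OO(L^{21}P^{-2}|\xi|^2)$. This proves \eqref{eq:K}.

Next fix $i$. Write $F_i=\sum_{p\in\PP(P)}h_p$, where $h_p(m)=f_p^{A_i}(m-t_i)/|\PP(P)|$, and define
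\[
T_i=\sum_{\lambda,\lambda'\in\Theta(P)}\hat F_i(\lambda)\hat F_i(\lambda')K_{\lambda,\lambda'}
=\Phi^*\Big[\Big(F_i^2-\sum_ph_p^2\Big)G^2\Big]\Phi .
\]
This matrix is Hermitian. We claim that it has an eigenvalue at least $P^{-2}$. Put $U(m)=F_R^{A_i}(m-t_i)$. By \eqref{eq:F} we have $\|U\|^2\leq L^2/R$. Since $M\mid t_i$, each of $U$, $F_i$ and $G$ equals $1$ on $B_i+t_i\subseteq I$. These functions are real, so
\[
\sum_{m\in I}(UF_iG)(m)^2\geq Y.
\]
For fixed $p$, the frequencies of $Uh_pG$ have denominators dividing numbers $pd$ with $d\ll RP$. Their mutual distances are thus $\gg R^{-2}P^{-3}=PL^{-20}N^{-1}$, and so exceed $1/N$. Lemma~\ref{Lem:LS}(i), independence and the bound $\|G\|^2\leq(\E G^4)^{1/2}$ give
\[
\sum_p\sum_{m\in I}(Uh_pG)(m)^2\leq3N\|U\|^2\|F_i\|^2\|G\|^2\leq3N\cdot\frac{L^2}R\cdot\frac LP\cdot\frac{L^{1/2}}P\leq\frac Y2 .
\]
For $\xi=\hat U$ we have $\Phi\xi=N^{-1/2}U$ and $|\xi|=\|U\|$. Hence
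\[
\frac{\xi^*T_i\xi}{|\xi|^2}\geq\frac Y{2N}\cdot\frac R{L^2}=\frac{L^2}{2P^2}\geq P^{-2},
\]
which proves the claim. In particular, the Hilbert--Schmidt norm of $T_i^k$ satisfies
\begin{equation}\label{eq:lower}
\|T_i^k\|_{\rm HS}^2\geq P^{-4k}.
\end{equation}

For $s=(\lambda_1,\ldots,\lambda_{2k})\in\Theta(P)^{2k}$ put
\[
c_i(s)=\prod_{\nu=1}^{2k}\hat F_i(\lambda_\nu),\qquad K_s=K_{\lambda_1,\lambda_2}\cdots K_{\lambda_{2k-1},\lambda_{2k}} .
\]
Then $T_i^k=\sum_sc_i(s)K_s$. Applying \eqref{eq:K} $k$ times to each of the at most $N$ basis vectors, we find
\begin{equation}\label{eq:upper}
\sum_s\|K_s\|_{\rm HS}^2\leq N\left(L^{42}P^{-2}\right)^k.
\end{equation}
By Parseval's identity, the Gram matrix of the vectors $c_i$ has the entries $\langle F_i,F_j\rangle^{2k}$. Its norm is at most its largest absolute row sum, which we call $\Gamma$. So for all complex numbers $y_s$ we have the Bessel inequality
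\[
\sum_i\Big|\sum_sc_i(s)y_s\Big|^2\leq\Gamma\sum_s|y_s|^2.
\]
We use this for each matrix entry and add up. This gives $\sum_i\|T_i^k\|_{\rm HS}^2\leq\Gamma\sum_s\|K_s\|_{\rm HS}^2$. By \eqref{eq:lower} and \eqref{eq:upper} we conclude that $|\mathcal I|\leq NL^{42k}P^{2k}\Gamma$.
\end{proof}

Put $Y_0=N^{1/2-2\eps}$.

\begin{Lem}\label{Lem:few}
Let $\mathcal R$ be a set of balanced rectangles such that $|A\cap A'|<Y_0$ for any two distinct members $A\times B$ and $A'\times B'$. Then $|\mathcal R|\leq N^{0.51}$.
\end{Lem}

\begin{proof}
We may assume $\mathcal R\neq\emptyset$. By Lemma~\ref{Lem:G} there is a subset $\mathcal R'$ of at least $|\mathcal R|N^{-o(1)}$ rectangles which share one function $G$. Let $\mathcal I$ consist of all pairs $(A\times B,t)$, where $A\times B\in\mathcal R'$ and $t\in[0,Q)$ is a multiple of $M$. Then $|\mathcal I|\geq|\mathcal R|N^{1-o(1)}$.

Fix $i=(A\times B,t)$ and write $F=F_P^A$. For $j=(A'\times B',t')$, formula \eqref{eq:dual} gives
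\begin{equation}\label{eq:inner}
\langle F_i,F_j\rangle=-\frac1{|\PP(P)|}\cdot\frac1{|A'|}\sum_{a\in A'}F(t'-t-aQ).
\end{equation}
Let $C_{t'}$ be the set of $a\in[0,N)$ with $|F(t'-t-aQ)|\geq\delta$. The numbers $t'-t-aQ$ with $0\leq t'<Q$ and $0\leq a<N$ are distinct and lie in an interval of $N^2$ integers. So Lemma~\ref{Lem:level} gives both
\begin{equation}\label{eq:C}
|C_{t'}|\leq N^{1/2+\eps}\qquad\text{and}\qquad\sum_{0\leq t'<Q}|C_{t'}|\leq N^{1+2\eps}.
\end{equation}

Put $Y_1=\delta Y/(2P)=N^{1/2-o(1)}$, and call $j$ \emph{close} if $|A'\cap C_{t'}|\geq Y_1$. Since $|F|\leq2P$, the average over $A'$ in \eqref{eq:inner} is at most $2\delta$ in absolute value when $j$ is not close. In that case $|P\langle F_i,F_j\rangle|\leq L\delta$. For close $j$ we use the bound $|P\langle F_i,F_j\rangle|\leq L$, which follows from Cauchy--Schwarz.

We now count the close indices. Suppose that $\nu$ of them have second component $t'$, and let $\Sigma\geq\nu Y_1$ be the sum of the corresponding numbers $|A'\cap C_{t'}|$. Apply Cauchy--Schwarz to the sum of the indicator functions of the sets $A'\cap C_{t'}$. This gives
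\[
\Sigma^2\leq|C_{t'}|\left(\Sigma+\nu^2Y_0\right)\leq|C_{t'}|\Sigma+\nu^2N^{1-\eps}\leq|C_{t'}|\Sigma+\tfrac12\Sigma^2 .
\]
Hence $\nu\leq2|C_{t'}|/Y_1$. By \eqref{eq:C} there are at most $N^{1/2+3\eps}$ close indices in all.

Lemma~\ref{Lem:key} now yields
\[
|\mathcal I|\leq NL^{44k}\left(N^{1/2+3\eps}+|\mathcal I|\,\delta^{2k}\right).
\]
Take $k=\lceil\eps L/\ell\rceil$. Then $L^{44k}\leq N^{45\eps}$ and $\delta^{2k}\leq N^{-2}$, so the second term can be absorbed into the left side. We obtain $|\mathcal I|\leq2N^{3/2+48\eps}$, and therefore $|\mathcal R|\leq N^{1/2+49\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:rect}]
In this proof $p$ runs over the primes in $(N^{2/5},N^{9/20}]$. Let $w_p$ be the weights which are proportional to $(\log p)/p$ and have sum $1$. Then $w_p\sim20(\log p)/(pL)$. For families $h=(h_p)$ of real functions of period $p$ put $\langle h,h'\rangle_*=\sum_pw_p\langle h_p,h_p'\rangle$, and let $\|h\|_*$ be the associated norm. By \eqref{eq:stab}, every prime rectangle with $|A|,|B|\geq Y_0$ satisfies $\|f^A-g^B\|_*^2\leq160\eps+o(1)$, and so
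\begin{equation}\label{eq:near}
\|f^A-g^B\|_*\leq0.02 .
\end{equation}

Let $\mathcal R$ be a maximal set as in Lemma~\ref{Lem:few}. For $A_0\times B_0\in\mathcal R$ put $v=g^{B_0}$. From \eqref{eq:near} and $\langle f^{A_0},v\rangle_*=1$ we get $0.98\leq\|v\|_*\leq1.02$. Hence the function $\Psi=\sum_pw_pv_p$ satisfies $\|\Psi\|^2=\sum_pw_p^2\|v_p\|^2\ll N^{-2/5}$. By Lemma~\ref{Lem:LS}(i), each of the sets
\[
A_0^*=\{a\in[0,N):|\Psi(-aQ)|\geq\tfrac12\},\qquad B_0^*=\{b\in[0,N):|\Psi(b)|\geq\tfrac12\}
\]
has $\OO(N^{3/5})$ elements. Let $\mathcal E$ be the union of the products $A_0^*\times B_0^*$ over $\mathcal R$. Then $|\mathcal E|\ll N^{0.51+6/5}$, so $|\mathcal E|\leq N^{7/4}$.

Now let $A\times B$ be a prime rectangle with $|A|,|B|\geq2$. We may assume that $|A||B|>NL^{-3/2}$, so that Lemma~\ref{Lem:balanced} applies. By maximality there is $A_0\times B_0\in\mathcal R$ such that $A_1=A\cap A_0$ has at least $Y_0$ elements. Let $A'\subseteq A$ and $B'\subseteq B$ be any subsets with at least $Y_0$ elements. Applying \eqref{eq:near} to the prime rectangles $A_1\times B_0$ and $A_1\times B'$, we find $\|g^{B'}-v\|_*\leq0.04$. This holds in particular for $B'=B$, so the rectangle $A'\times B$ gives $\|f^{A'}-v\|_*\leq0.06$. By \eqref{eq:dual},
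\[
\frac1{|B'|}\sum_{b\in B'}\Psi(b)=\langle v,g^{B'}\rangle_*>\frac12,\qquad
-\frac1{|A'|}\sum_{a\in A'}\Psi(-aQ)=\langle v,f^{A'}\rangle_*>\frac12 .
\]
Thus $A'$ meets $A_0^*$ and $B'$ meets $B_0^*$. As the subsets were arbitrary, both $A\setminus A_0^*$ and $B\setminus B_0^*$ have fewer than $Y_0$ elements. It follows that
\[
|(A\times B)\setminus\mathcal E|\leq Y_0(|A|+|B|)\ll N^{1-2\eps}L^4,
\]
which is less than $NL^{-3/2}$ for large $N$.
\end{proof}

\section{Conclusion of the proof}

Put $X=q^n$, and let $\Pi\sim(1-1/q)X/\log X$ be the number of $n$-digit primes. Let
\[
r_j=(q-1)q^{j-1},\qquad c_j=\varphi(q^{n-j})=\varphi(q)q^{n-j-1}.
\]
Fix $D\geq1$. In the next two lemmas we assume $|j-n/2|\leq D$, put $Q=q^{n-j}$, and let $n\to\infty$. Implied constants and rates of convergence may depend on $D$. We write each $n$-digit number as $aQ+b$ with $q^{j-1}\leq a<q^j$ and $0\leq b<Q$. The first lemma deals with rectangles which consist of a single row or column.

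\begin{Lem}\label{Lem:rows}
Uniformly in the sets $A$ and $B$, the number of $n$-digit primes $aQ+b$ with $a\in A$ is at most $(|A|/r_j+o(1))\Pi$, and the number with $b\in B$ is at most $(|B|/c_j+o(1))\Pi$.
\end{Lem}

\begin{proof}
We may assume that $A\subseteq[q^{j-1},q^j)$ and that $B$ consists of reduced residues modulo $Q$. Put $h=X^{1/3}$. The prime number theorem for almost all short intervals (see \cite{SV}) states that Chebyshev's function satisfies
\[
\int_{X/(2q)}^X|\vartheta(y+h)-\vartheta(y)-h|^2\,dy=o(h^2X).
\]
Integrate $\vartheta(y+h)-\vartheta(y)$ over the union of the intervals $[aQ-h,aQ+Q]$ with $a\in A$, and divide by $h$. We find that the logarithms of the primes with $a\in A$ have sum at most $|A|Q+o(X)$. Since $r_jQ\sim\Pi\log X$, the first claim follows.

For the second claim, fix a smooth function $w\geq0$ with compact support in $(0,\infty)$ and $w\geq1$ on $[1/q,1]$. For a character $\chi$ modulo $Q$ put $\psi(\chi)=\sum_m\Lambda(m)\chi(m)w(m/X)$. Let $T=X^{1/100}$. The Mellin transform of $w$ decays rapidly, so the explicit formula and Cauchy--Schwarz give
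\[
\sum_{\chi\neq\chi_0}|\psi(\chi)|^2\ll X^{8/5}+\log X\sum_{\chi\neq\chi_0}\ \sum_{\substack{L(\beta+i\gamma,\chi)=0\\ \beta\geq1/2,\ |\gamma|\leq T}}X^{2\beta}.
\]
By \cite[Theorem 12.1]{Mo}, the number of zeros in the double sum with $\beta\geq\sigma$ is $\OO((QT)^{5(1-\sigma)/2}\log^{14}X)$. Here $(QT)^{5/2}\leq X^{3/2}$. The prime factors of $Q$ are fixed, so by Iwaniec \cite[Theorem 2]{Iw} these zeros satisfy $1-\beta\gg(\log X\log\log X)^{-3/4}$, except possibly for one real zero of a real character. Real characters modulo $Q$ have conductor dividing $8q$, so for large $n$ there is no exception. Partial summation now gives $\sum_{\chi\neq\chi_0}|\psi(\chi)|^2=o(X^2)$. By orthogonality and Cauchy--Schwarz,
\[
\sum_{m\bmod Q\,\in B}\Lambda(m)w(m/X)=\frac{|B|}{\varphi(Q)}\,X\int_0^\infty w(y)\,dy+o(X).
\]
The integral can be taken arbitrarily close to $1-1/q$, and the second claim follows.
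\end{proof}

Put $N=\max\{q^j,Q\}$. Then $N\asymp Q\asymp X^{1/2}$ and $\Pi\asymp N^2/\log N$. For large $n$, every $n$-digit prime exceeds $N$, and Theorem~\ref{Thm:rect} applies.

\begin{Lem}\label{Lem:cover}
If $J$ prime rectangles cover all pairs $(a,b)$ for which $aQ+b$ is an $n$-digit prime, then $J\geq(1-o(1))\min\{r_j,c_j\}$.
\end{Lem}

\begin{proof}
We may assume $J\leq N$. By Theorem~\ref{Thm:rect}, the rectangles with $|A|,|B|\geq2$ together cover at most $N^{7/4}+N^2(\log N)^{-3/2}=o(\Pi)$ pairs. Suppose that $J_1$ of the other rectangles have $|A|=1$, and that the remaining $J_2$ have $|B|=1$. By Lemma~\ref{Lem:rows} they cover at most $(J_1/r_j+J_2/c_j+o(1))\Pi$ of the $n$-digit primes. Hence $J_1/r_j+J_2/c_j\geq1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:order} and \ref{Thm:asymp}]
Consider an automaton which accepts an $n$-digit number if and only if it is prime. For a state $s$ let $A_s$ be the set of $j$-digit numbers whose expansion leads from an initial state to $s$. Let $B_s$ be the set of values of the words of length $n-j$ which lead from $s$ to an accepting state. Let $\mathcal S_j$ be the set of states for which both sets are non-empty. For $s\in\mathcal S_j$ the product $A_s\times B_s$ is a prime rectangle. These rectangles cover every $n$-digit prime, because each such prime has an accepting path. By Lemma~\ref{Lem:cover},
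\begin{equation}\label{eq:Sj}
|\mathcal S_j|\geq(1-o(1))\min\{r_j,c_j\}\qquad(|j-n/2|\leq D).
\end{equation}
Taking $q^n\leq x<q^{n+1}$ and $j=\lfloor n/2\rfloor$ gives the lower bound in Theorem~\ref{Thm:order}.

In the setting of Theorem~\ref{Thm:asymp} the sets $\mathcal S_j$ are disjoint, since a state in $\mathcal S_j\cap\mathcal S_{j'}$ yields an accepted word of length $n+j-j'$. So we may add the bounds \eqref{eq:Sj}. The sum $\sum_j\min\{r_j,c_j\}$ has order $q^{n/2}$, and the terms with $|j-n/2|>D$ contribute at most $4q^{n/2-D}$ to it. Letting first $n$ and then $D$ tend to infinity, we obtain the lower bound in Theorem~\ref{Thm:asymp}.

For the upper bounds we use the construction from \cite{SB}. The states are words of two kinds, prefixes and suffixes. The empty prefix is initial and the empty suffix is accepting. An edge labelled $d$ leads from the prefix $u$ to the prefix $ud$, and from the suffix $dv$ to the suffix $v$, whenever these are states. An edge labelled $d$ also leads from the prefix $u$ to the suffix $v$ whenever $udv$ is a word we wish to accept. Every accepting path uses exactly one edge of the last type, so no other word is accepted.

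For Theorem~\ref{Thm:order} we take all words of length at most $\lceil n/2\rceil$, both as prefixes and as suffixes. This covers all words of length between $1$ and $n+1$ with $\OO(\sqrt x)$ states, and it works for any set of integers.

For Theorem~\ref{Thm:asymp} let $j_0$ be the largest $j$ with $r_j\leq c_j$. As non-empty prefixes we take the words of length at most $j_0$ with non-zero first digit. As non-empty suffixes we take the words of length at most $n-j_0-1$ whose last digit is coprime to $q$. For large $n$ every $n$-digit prime is then accepted, and the number of states is
\[
2+\sum_{j=1}^{j_0}r_j+\sum_{j=j_0+1}^{n-1}c_j=2+\sum_{j=1}^{n-1}\min\{r_j,c_j\}.\qedhere
\]
\end{proof}

\section{Further results}

The lower bound survives if the automaton is allowed to miss most of the primes.

\begin{Theo}
A nondeterministic automaton with $S$ states which accepts no composite $n$-digit number accepts $\OO(Sq^{n/2}/n+q^{7n/8})$ primes with $n$ digits. In particular, every set of primes of lower relative density $\eta>0$ has nondeterministic automaticity $\asymp_\eta\sqrt x$ for large $x$.
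\end{Theo}

\begin{proof}
Take $j=\lfloor n/2\rfloor$. As above, the accepted $n$-digit primes are covered by at most $S$ prime rectangles. By the Brun--Titchmarsh inequality \cite{MV}, a rectangle with a single row or column has $\OO(q^{n/2}/n)$ elements. By Theorem~\ref{Thm:rect}, each other rectangle has $\OO(q^{n/2}/n)$ elements outside a fixed set of size $\OO(q^{7n/8})$. This proves the first claim.

For a set of lower relative density $\eta$ and large $x$, there is an $n$ with $x\ll_\eta q^n\leq x$ such that the set has $\gg_\eta x/\log x$ elements with $n$ digits. The first claim then gives $S\gg_\eta\sqrt x$. The upper bound holds for every set.
\end{proof}

Finally, suppose that two players hold the two halves of the binary expansion of an integer. The nondeterministic communication complexity of primality is the binary logarithm of the least number of rectangles, all consisting of primes, which cover all prime inputs.

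\begin{Theo}
For integers with $2m$ binary digits, split in the middle, the nondeterministic communication complexity of primality is $m-1+o(1)$.
\end{Theo}

\begin{proof}
We have $r_m=c_m=2^{m-1}$. Lemma~\ref{Lem:cover} shows that $(1-o(1))2^{m-1}$ rectangles are necessary. One rectangle for each of the $2^{m-1}$ upper halves is sufficient.
\end{proof}

\end{document}
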